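\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\CAT}{\mathrm{CAT}}

\title[Prescribed point stabilizers]{Simple sharply 2-transitive groups with prescribed point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

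\begin{abstract}
We construct a simple sharply 2-transitive group of characteristic 0 whose point stabilizers are locally nilpotent, and another one whose point stabilizers are isomorphic to $\SL_2(\C)$. Both come from a general theorem in which the point stabilizer is chosen in advance.
\end{abstract}

\maketitle

\section{Introduction}

A group $G$ acting on a set $X$ is \emph{sharply 2-transitive} if it permutes the ordered pairs of distinct points regularly. The model is the affine group $\AGL_1(K)$ of a field $K$. One says that $G$ \emph{splits} if it has a non-trivial abelian normal subgroup, in which case it is the affine group of a near-field. Finite sharply 2-transitive groups split, and for a long time no other kind was known. Non-split examples were found by Rips, Segev and Tent in characteristic 2 \cite{RST}, by Rips and Tent in characteristic 0 \cite{RT}, and by Amelio, Andr\'e and Tent in large odd characteristic \cite{AAT}. (Characteristic 0 is defined in Subsection \ref{sharp}.) Andr\'e and Tent constructed simple examples \cite{AT}, and Andr\'e and Guirardel finitely generated simple ones \cite{AG}.

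\smallskip

The stabilizer $A$ of a point is regular on the other points, and $G=A\cup AsA$ for any $s\notin A$. So $A$ accounts for much of $G$, and it is natural to expect that $G$ splits as soon as $A$ is well behaved. Two questions of Mazurov go in this direction \cite[Problem 12.48]{Kou}, as do several theorems. If $A$ is abelian, then $G$ is the affine group of a field (see \cite{Ker}). In characteristic 0, the group splits if $A$ is virtually abelian \cite{ABW,Wag}. In finite Morley rank, it splits if $A$ is nilpotent \cite[Theorem 11.73]{BN}. Nilpotence of $A$ means exactly that the BN-pair of rank one defined by the action is split, and Tent's survey records the following problem \cite[Remark 4.6]{Ten}.

\begin{qu}\label{question}
Does every sharply 2-transitive group with nilpotent point stabilizers split?
\end{qu}

The known constructions in characteristic 0 say little about this. In \cite{RT} and \cite{AT}, the stable letters of the successive HNN extensions generate a non-abelian free subgroup of the stabilizer. Small cancellation quotients can then be used to impose relations, as in \cite{AG} or, in large positive characteristic, in Amelio's examples of bounded exponent \cite{Ame}. But the stabilizer is always an outcome of the construction. To our knowledge, there was no non-split example in characteristic 0 with amenable point stabilizers. We show that the answer to Question \ref{question} is negative if nilpotence is only required of the finitely generated subgroups.

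\begin{te}\label{nilpotent}
There is a simple sharply 2-transitive group of characteristic 0 whose point stabilizers are isomorphic to $\Z/2\Z\times U$, with $U$ torsion-free and locally nilpotent.
\end{te}

\begin{rque}
This falls short of answering Question \ref{question}. Our group $U$ is not nilpotent, nor even solvable, and Remark \ref{limit} explains why the method stops there.
\end{rque}

It is conjectured in \cite{AT} that no simple sharply 2-transitive group has finite Morley rank. If such a group were a minimal counterexample to the Cherlin--Zilber conjecture, the infinite simple definable sections of its point stabilizer would be algebraic. Now a linear sharply 2-transitive group of characteristic 0 splits \cite{GMS}, and one could hope that it is enough for the stabilizer to be algebraic. This is not the case.

\begin{te}\label{algebraic}
There is a simple sharply 2-transitive group of characteristic 0 whose point stabilizers are isomorphic to $\SL_2(\C)$.
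\end{te}

In other words, $\SL_2(\C)$ is the centralizer of every involution in some simple group, and it is the multiplicative group of a near-domain that is not a near-field. We make no claim about the Morley rank of this group, and the conjecture remains open.

\smallskip

Both results come from one theorem, which needs a definition. Let $B$ be a group with exactly one involution $i$. For a subgroup $A$ containing $i$, write $\overline{A}=A/\langle i\rangle$.

\begin{de}\label{free}
A tuple $(u_1,\ldots,u_r)$ of elements of $B$ is \emph{$m$-free over $A$} if the kernel of the homomorphism
\[\overline{A}\ast F(y_1,\ldots,y_r)\longrightarrow \overline{B},\qquad y_k\longmapsto u_k,\]
contains no non-trivial element that can be written with at most $m$ letters $y_k^{\pm1}$ (and any number of letters from $\overline{A}$).
\end{de}

\begin{te}\label{main}
Let $G_0$ be a countable sharply 2-transitive group of characteristic 0, with point stabilizer $A_0$. Let $A_0\subset A_1\subset A_2\subset\cdots$ be countable groups, each with exactly one involution. Suppose that, for every $n$, some element of $A_{n+1}$ is 100-free over $A_n$. Then $G_0$ embeds into a simple sharply 2-transitive group of characteristic 0 whose point stabilizer is $\bigcup_n A_n$.
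\end{te}

In characteristic 0, a point stabilizer always has exactly one involution, so the only real restriction is the absence of short relations. Theorem \ref{main} also gives control of the stabilizer in the embedding theorem of \cite{AT}, for countable groups.

\begin{co}\label{embedding}
Let $G_0$ and $A_0$ be as above. Then $G_0$ embeds into a simple sharply 2-transitive group whose point stabilizer is $V\rtimes A_0$, with $V$ torsion-free and locally solvable. In particular, this stabilizer is amenable if $A_0$ is.
\end{co}

\begin{rque}\label{limit}
Let $A=\bigcup_n A_n$. If $c\neq 1$ lies in an abelian normal subgroup of $\overline{A}$, then every element of $\overline{A}$ satisfies the relation $[ycy^{-1},c]=1$, which has four letters $y^{\pm1}$. So Theorem \ref{main} never applies to a solvable group.
\end{rque}

Here is the idea of the proof. We work with actions in which any two points lie on a unique \emph{line}. Some lines are \emph{full}: they are copies of the set on which $G_0$ acts. The others are \emph{thin}: they look like $\Z$ with its dihedral group of reflections. The action is sharply 2-transitive once all lines are full. This framework is a variant of the classes of groups used in \cite{RT,AT,AG}. As in \cite{RT}, a thin line can be sent into a full line by an HNN extension over its dihedral group. The price is that the point stabilizer acquires two free generators $t$ and $t'$.

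We therefore follow each HNN extension by a second operation, which replaces $t$ and $t'$ by two elements $a$ and $b$ of the prescribed group. This is a Dehn filling of the point stabilizer, in the spirit of \cite{GM,Osi}. Its effect has to be known exactly, because a single element with two fixed points would ruin the construction. To this end we cone off, in the Bass--Serre tree, one subtree for each point. The result is a triangle complex with three types of vertices. At the first type, the link is an incidence graph of points and lines, so its girth is at least 6. At the second type, the link is bipartite, so its girth is at least 4. The filling only changes the links of the third type, and their girth is at least 14 if $(a,b)$ is 12-free. These are the girths needed for a $\CAT(-1)$ metric made of hyperbolic triangles with angles $\pi/3$, $\pi/2$ and $\pi/7$. Uniqueness of geodesics then describes all fixed points and all lines of the new action. Finally, there is enough freedom in the choice of $a$ and $b$ to make the limit group simple.

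\section{Preliminaries}

\subsection{Sharply 2-transitive groups}\label{sharp}

A \emph{translation} in a group $G$ is a product of two distinct involutions. We denote by $N(G)$ the normal subgroup generated by the translations. A sharply 2-transitive group has \emph{characteristic 0} if its involutions have fixed points and its translations have infinite order. In that case every point $x$ is fixed by exactly one involution $i_x$, and the stabilizer of $x$ is the centralizer of $i_x$ (see \cite[Section 4.1]{Ten}). We need two more standard facts. The second one is taken from \cite[Section 2]{AT}.

\begin{lemme}\label{standard}
Let $G$ be sharply 2-transitive of characteristic 0.
\begin{enumerate}
\item Translations have no fixed point.
\item If $N(G)=G$, then $G$ is simple.
\end{enumerate}
\end{lemme}

\begin{proof}
Let $j\neq k$ be involutions such that $jk$ fixes $x$, and put $y=jx=kx$. Only one involution fixes $x$, so $y\neq x$. Then $j$ and $k$ both exchange $x$ and $y$, which forces $j=k$. This proves (1). For (2), a non-trivial element $g$ of a normal subgroup moves some point $x$, so this subgroup contains the translation $gi_xg^{-1}i_x=i_{gx}i_x$. By 2-transitivity it contains all translations.
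\end{proof}

\subsection{Groups acting on triangle complexes}\label{complexes}

In this paper, a \emph{triangle complex} is a connected simplicial 2-complex which is the union of its triangles, and whose vertices are of three types, called \emph{sheet vertices}, \emph{line vertices} and \emph{point vertices}. Every triangle has one vertex of each type. It carries the metric of the hyperbolic triangle with angle $\pi/3$ at the sheet vertex, $\pi/2$ at the line vertex and $\pi/7$ at the point vertex. All actions preserve types, so an element that preserves a cell fixes it pointwise. We write $\Lk(w)$ for the link of a vertex $w$ and $\St(w)$ for its closed star.

The \emph{link condition} asks that the link have girth at least 6 at a sheet vertex, at least 4 at a line vertex, and at least 14 at a point vertex. It says that injective loops in links have angular length at least $2\pi$. We shall use the following properties of a group acting on a $\CAT(-1)$ triangle complex; see \cite[Chapters I.7, II.2 and II.6]{BH}, and \cite{Bri} for the dichotomy in the second item.
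\begin{itemize}
\item Local geodesics are geodesics, and two points are joined by a unique geodesic. The set $\Fix(g)$ of fixed points of an element $g$ is a convex subcomplex. A subgroup with a finite orbit fixes a vertex.
\item An element is either \emph{elliptic}, meaning that it fixes a vertex, or \emph{hyperbolic}, meaning that it translates some geodesic line non-trivially. This line is then unique, and is called its \emph{axis}.
\item Orbits are discrete. Indeed, a small ball around $z$ is covered by the closed cells containing $z$, and a closed cell contains at most one point of each orbit.
\end{itemize}

The next lemma is the form of Dehn filling that we use. If a group $S$ acts on a graph $Y$ and $\varphi:S\to B$ is a homomorphism, we write $B\times_S Y$ for the quotient of $B\times Y$ by the relations $(\beta\varphi(\sigma),y)\sim(\beta,\sigma y)$. It is a disjoint union of copies of $Y/\ker\varphi$, indexed by $B/\varphi(S)$.

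\begin{lemme}\label{filling}
Let $G^\flat$ act on a simply connected triangle complex $K^\flat$, transitively on the point vertices. Let $o$ be a point vertex, with stabilizer $A^\flat$. Let $\varphi:A^\flat\to B$ be a homomorphism that is injective on the stabilizer of each edge at $o$. Suppose that the link condition holds at the sheet vertices and the line vertices, and that $\Lambda=B\times_{A^\flat}\Lk(o)$ has girth at least 14.

Then there are a group $G'$ containing $B$, an action of $G'$ on a $\CAT(-1)$ triangle complex $K$, a homomorphism $\psi:G^\flat\to G'$ extending $\varphi$, and a $\psi$-equivariant type-preserving simplicial map $p:K^\flat\to K$, with the following properties.
\begin{enumerate}
\item The map $p$ induces a bijection between the sets of orbits of cells.
\item If $w$ is a sheet vertex or a line vertex, then $\psi$ and $p$ identify the stabilizer and the link of $w$ with those of $p(w)$.
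\item The stabilizer of $p(o)$ is $B$, and its link is $\Lambda$.
\item The group $G'$ is generated by $\psi(G^\flat)$ and $B$.
\end{enumerate}
\end{lemme}

\begin{proof}
We use the theory of complexes of groups \cite[Chapter III.$\mathcal{C}$]{BH}. The action defines a complex of groups over $G^\flat\backslash K^\flat$, with fundamental group $G^\flat$ and universal cover $K^\flat$. Replace the local group $A^\flat$ by $B$, and compose with $\varphi$ all the structure maps and twisting elements with values in $A^\flat$. The structure maps remain injective, so we get a new complex of groups and a morphism from the old one to it.

In the new local developments, the link at the point vertex is $\Lambda$, and the other links are unchanged. So the new complex of groups has curvature at most $-1$ \cite[Chapter II.5]{BH}. By \cite[Theorem III.$\mathcal{C}$.4.17]{BH}, a complex of groups of curvature at most $-1$, with finitely many shapes of cells, is developable, and its universal cover is $\CAT(-1)$. Let $K$ be this cover and let $G'$ be the fundamental group. The cells of $K$ are convex, hence determined by their vertices, so $K$ is simplicial. The morphism induces $\psi$ and $p$, and (1), (2), (3) express developability. Finally, $G'$ is generated by the local groups and the edge generators of the standard presentation. Apart from $B$, these all come from $G^\flat$, which gives (4).
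\end{proof}

\section{A class of actions}\label{section_class}

For the rest of the paper, fix a sharply 2-transitive action of characteristic 0 of a group $G_0$ on a set $X_0$. Fix two distinct points $o,o'\in X_0$. Let $A_0$ be the stabilizer of $o$, let $i=i_o$, and let $s\in G_0$ be the involution that exchanges $o$ and $o'$. By 2-transitivity, $G_0=\langle A_0,s\rangle$.

\begin{de}\label{class}
Let $G\supset G_0$ be a group acting transitively on a set $X\supset X_0$, extending the action of $G_0$. We say that $(G,X)$ belongs to the class $\mathcal{C}$ if there is a $G$-invariant family of subsets of $X$, called \emph{lines}, such that two distinct points always lie on exactly one line, and such that the following hold.
\begin{enumerate}
\item No non-trivial element of $G$ fixes two points.
\item Every involution of $G$ fixes a point, and every point $x$ is fixed by exactly one involution $i_x$.
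\item The set $X_0$ is a line, and its stabilizer is $G_0$. The translates of $X_0$ are called \emph{full}. Every other line is \emph{thin}, which means that it can be enumerated without repetition as $\lbrace x_n : n\in\Z\rbrace$, in such a way that $i_{x_n}x_m=x_{2n-m}$ for all $m,n$ and that its stabilizer is $\langle i_{x_0},i_{x_1}\rangle$.
\item If an element preserves a line and fixes no point of that line, then it fixes no point of $X$ and preserves no other line.
\end{enumerate}
An \emph{extension} of $(G,X)$ is a pair $(G',X')$ with $G\subset G'$ and $X\subset X'$, whose action extends that of $G$ on $X$.
\end{de}

The pair $(G_0,X_0)$, with $X_0$ as its only line, belongs to $\mathcal{C}$.

\subsection{Preliminary lemmas}

\begin{lemme}\label{incidence}
Let $(G,X)\in\mathcal{C}$. If $g\neq 1$ fixes a point $x$ and preserves a line $L$, then $x\in L$.
\end{lemme}

\begin{proof}
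By condition (4), $g$ fixes a point of $L$. By condition (1), this point is $x$.
\end{proof}

\begin{lemme}\label{theta}
Let $L=\lbrace x_n\rbrace$ be a thin line of $(G,X)\in\mathcal{C}$, with stabilizer $H$. There are an injective homomorphism $\theta:H\to G_0$ and a $\theta$-equivariant injection $L\to X_0$, also denoted by $\theta$, such that $\theta(x_0)=o$ and $\theta(x_1)=o'$. If a non-trivial element of $\theta(H)$ fixes a point of $X_0$, then this point lies in $\theta(L)$.
\end{lemme}

\begin{proof}
The group $H$ is infinite dihedral, and its involutions are the $i_{x_n}$. Since $G_0$ has characteristic 0, sending $i_{x_0}$ to $i_o$ and $i_{x_1}$ to $i_{o'}$ defines an injective homomorphism $\theta$. Let $\theta(x_n)$ be the fixed point of $\theta(i_{x_n})$. This map is equivariant and injective, because points correspond equivariantly and bijectively to involutions. The non-trivial elements of $\theta(H)$ other than the $\theta(i_{x_n})$ are translations, so they have no fixed point in $X_0$ by Lemma \ref{standard}.
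\end{proof}

The last lemma of this section produces 12-free pairs with prescribed images in a quotient.

\begin{lemme}\label{pair}
Let $A\subset B$ be groups whose only involution is $i$, and let $u\in B$ be 100-free over $A$. Let $d\in A\setminus\langle i\rangle$ and $e\in A$, and put $d_k=u^kdu^{-k}$. Then the pair $(d_1d_2,\ d_3d_4e)$ is 12-free over $A$.
\end{lemme}

\begin{proof}
In $\overline{A}\ast\langle y\rangle$, the subgroups $y^k\overline{A}y^{-k}$, for $k\in\Z$, generate their free product. Put $\delta_k=y^kdy^{-k}$. The elements $\delta_1\delta_2$ and $\delta_3\delta_4$ have infinite order, and they involve disjoint sets of free factors, none of which is $\overline{A}$. So the homomorphism
\[\overline{A}\ast F(y_1,y_2)\longrightarrow \overline{A}\ast\langle y\rangle,\qquad y_1\longmapsto \delta_1\delta_2,\quad y_2\longmapsto \delta_3\delta_4e,\]
is injective when $e=1$. It is injective for all $e$, since $y_2\mapsto y_2e$ defines an automorphism of the source. The words $\delta_1\delta_2=ydydy^{-2}$ and $\delta_3\delta_4=y^3dydy^{-4}$ have at most 8 letters $y^{\pm1}$. Hence a non-trivial element with at most 12 letters $y_k^{\pm1}$ is sent to a non-trivial element with at most 96 letters $y^{\pm1}$, and its image in $\overline{B}$ is non-trivial.
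\end{proof}

\section{Stability of $\mathcal{C}$ under enlargement of the stabilizer}

The construction rests on the two propositions below, which are proved together in Section \ref{proofs}. In both, $(G,X)$ belongs to $\mathcal{C}$, the group $A$ is the stabilizer of $o$ in $G$, and $B$ is a group that properly contains $A$ and whose only involution is $i$.

\begin{prop}\label{fill}
Let $L=\lbrace x_n\rbrace$ be a thin line with $x_0=o$, and let $g\in G$ satisfy $go=x_1$. Let $(a,b)$ be a pair of elements of $B$ that is 12-free over $A$. Then $(G,X)$ has an extension $(G',X')\in\mathcal{C}$ such that:
\begin{enumerate}
\item the stabilizer of $o$ in $G'$ is $B$, and $G'=\langle G,B\rangle$;
\item $aL\subset X_0$;
\item $b=sag$.
\end{enumerate}
\end{prop}

The second proposition is used when there is no thin line to work on.

\begin{prop}\label{start}
The pair $(G,X)$ has an extension $(G',X')\in\mathcal{C}$ that has a thin line, such that the stabilizer of $o$ in $G'$ is $B$ and $G'=\langle G,B\rangle$.
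\end{prop}

\section{Simple sharply 2-transitive groups with prescribed stabilizers}

\subsection{The general construction}

\begin{proof}[Proof of Theorem \ref{main}]
We build a chain of extensions $(G_n,X_n)\in\mathcal{C}$, starting from $(G_0,X_0)$, such that the stabilizer of $o$ in $G_n$ is $A_n$ and $G_n=\langle A_n,s\rangle$. All these groups and sets are countable. Put $A=\bigcup_nA_n$.

Suppose that $(G_n,X_n)$ is built. If it has no thin line, apply Proposition \ref{start} with $B=A_{n+1}$. Otherwise we perform the \emph{filling step} described next. Since Proposition \ref{start} creates a thin line, there are infinitely many filling steps.

A filling step depends on the choice of a thin line of $X_n$, of an element $c\in A_n$, and of an element $d\in A_n\setminus\langle i\rangle$. Let $L=\lbrace x_k\rbrace$ be a translate of the chosen line with $x_0=o$, and let $g\in G_n$ send $o$ to $x_1$. Since $si$ is a translation and $G_n=\langle A_n,s\rangle$, there is an element $h\in A_n$ with $g\equiv h$ modulo $N(G_n)$. Let $u\in A_{n+1}$ be 100-free over $A_n$. Put $d_k=u^kdu^{-k}$ and
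\[a=d_1d_2,\qquad b=d_3d_4\,ihc.\]
This pair is 12-free over $A_n$ by Lemma \ref{pair}. We let $(G_{n+1},X_{n+1})$ be the extension given by Proposition \ref{fill}, with $B=A_{n+1}$. The chosen line is now contained in a translate of $X_0$. Moreover, the relation $b=sag$ gives
\begin{equation}\label{congruence}
b^{-1}iah\in N(G_{n+1})\cap A_{n+1}.
\end{equation}

At the first filling step, the choices are arbitrary; note that $d$ exists because $A_0$ is infinite. The element in \eqref{congruence} is not in $\langle i\rangle$, because $(a,b)$ is 12-free. We use this element as $d$ in all the later filling steps. In each of these, the elements $d_k$ belong to $N(G_{n+1})$, so that $a\equiv 1$ and $b\equiv ihc$ modulo $N(G_{n+1})$. Then \eqref{congruence} says that $c\in N(G_{n+1})$.

Only countably many elements and pairs of points ever appear. By a diagonal enumeration, we can therefore arrange two things. First, every element of $A$ is chosen as $c$ at some filling step after the first. Second, for every $n$, every pair of distinct points of $X_n$ lies in a translate of $X_0$ at some later stage: when its turn comes, either this is already the case, or we choose the thin line through it.

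Let $\Gamma=\bigcup_nG_n$ and $X=\bigcup_nX_n$. The stabilizer of $o$ in $\Gamma$ is $A$, and no non-trivial element of $\Gamma$ fixes two points. Every pair of distinct points can be moved into $X_0$, on which $G_0$ is 2-transitive. So $\Gamma$ is sharply 2-transitive on $X$. Its involutions have fixed points, and its translations are conjugate to $i_oi_{o'}\in G_0$, so it has characteristic 0. Finally, $N(\Gamma)$ contains $A$ and $si$, and $\Gamma=\langle A,s\rangle$. Hence $N(\Gamma)=\Gamma$, and $\Gamma$ is simple by Lemma \ref{standard}.
\end{proof}

\subsection{Locally nilpotent and amenable stabilizers}

We obtain 100-free elements by a variant of Magnus's embedding of free groups into power series. Let $U$ be a group, and let $\Delta$ be the augmentation ideal of $\Q[U]$. Let $R=\Q[U]/J$, where $J\subset\Delta$ is an ideal such that $U$ embeds into $R$. Adjoin to $R$ a non-commuting variable $\xi$, and kill all terms of degree greater than 100 in $\xi$. The resulting $\Q$-algebra is
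\[R'=\bigoplus_{r=0}^{100}R^{\otimes(r+1)},\]
where $c_0\otimes\cdots\otimes c_r$ stands for $c_0\xi c_1\cdots\xi c_r$. The element $u=1+\xi$ is a unit of $R'$. Put $U'=\langle U,u\rangle$.

\begin{lemme}\label{magnus}
Let $1\leq r\leq 100$, let $k_1,\ldots,k_r$ be non-zero integers, and let $c_0,\ldots,c_r\in U$, with $c_j\neq 1$ for $0<j<r$. Then $c_0u^{k_1}c_1\cdots u^{k_r}c_r\neq 1$ in $U'$.
\end{lemme}

\begin{proof}
Take the component of degree $r$ of this product, and project it to $R\otimes(R/\Q)^{\otimes(r-1)}\otimes R$. A term in which some $u^{k_j}$ contributes $\xi^m$ with $m\geq 2$ has an inner tensor factor equal to 1, so it is sent to 0. In the only remaining term, each $u^{k_j}$ contributes $k_j\xi$. The projection is thus the image of $k_1\cdots k_r\,c_0\otimes\cdots\otimes c_r$. An element $c\neq 1$ of $U$ is not a scalar, because its augmentation is 1. So this image is not zero.
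\end{proof}

We shall use the fact that $1+\mathfrak{m}$ is a torsion-free nilpotent group whenever $\mathfrak{m}$ is a nilpotent ideal in a $\Q$-algebra.

\begin{proof}[Proof of Theorem \ref{nilpotent}]
Suppose that $U$ is countable, torsion-free and nilpotent of class $q$, and take $J=\Delta^{q+1}$. By a theorem of Jennings \cite[Theorem 11.1.10]{Pas}, $U\cap(1+\Delta^{q+1})$ consists of the elements with a positive power in the term $\gamma_{q+1}(U)$ of the lower central series. So $U$ embeds into $R$. The ideal $\mathfrak{m}$ of $R'$ generated by $\Delta$ and $\xi$ is nilpotent: a product of $101(q+1)$ factors from $\Delta\cup\lbrace\xi\rbrace$ contains either 101 factors $\xi$ or $q+1$ consecutive factors from $\Delta$. Since $U'\subset 1+\mathfrak{m}$, the group $U'$ is again countable, torsion-free and nilpotent.

Let $U_0$ be the multiplicative group of positive rationals, and let $U_{n+1}=U_n'$. Put $A_n=\lbrace\pm1\rbrace\times U_n$. Then $A_0=\Q^\ast$ is the point stabilizer of $G_0=\AGL_1(\Q)$. By Lemma \ref{magnus}, some element of $A_{n+1}$ is 100-free over $A_n$. Theorem \ref{main} gives a simple sharply 2-transitive group with point stabilizer $\lbrace\pm1\rbrace\times\bigcup_nU_n$.
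\end{proof}

\begin{proof}[Proof of Corollary \ref{embedding}]
Given $A_n$, take $U=\overline{A_n}$ and $J=0$. Setting $\xi=0$ defines a retraction of $U'$ onto $U$. Its kernel $W_n$ is torsion-free and nilpotent, because the ideal generated by $\xi$ is nilpotent. Let $A_{n+1}=W_n\rtimes A_n$, where $A_n$ acts through $U$. An involution of $A_{n+1}$ lies in $W_n\times\langle i\rangle$, so it equals $i$. We have $\overline{A_{n+1}}=U'$, so $u\in W_n$ is 100-free over $A_n$ by Lemma \ref{magnus}. Thus Theorem \ref{main} applies. The union of the $A_n$ is $V\rtimes A_0$, where $V$ is the increasing union of the torsion-free solvable groups $W_n\cdots W_1W_0$.
\end{proof}

\subsection{Algebraic stabilizers}

The next lemma is classical. We include its short proof.

\begin{lemme}\label{generic}
Let $k\subset k'$ be fields of characteristic 0, and let $\lambda,\mu,\tau\in k'$ be algebraically independent over $k$. Then some element of $\SL_2(k')$ is $m$-free over $\SL_2(k)$ for every $m$.
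\end{lemme}

\begin{proof}
Let $E_+$ and $E_-$ be the projections associated with the basis $(\lambda,1),(\mu,1)$, and put $u=\tau E_++\tau^{-1}E_-$. An element $c\neq\pm1$ of $\SL_2(k)$ acts on the projective line without fixing $\lambda$ or $\mu$, and without sending one to the other. Hence $E_{\varepsilon}cE_{\varepsilon'}\neq0$ for all signs $\varepsilon,\varepsilon'$.

Consider a product $c_0u^{n_1}c_1\cdots u^{n_r}c_r$ with $r\geq1$, with all $n_j\neq0$, and with $c_j\in\SL_2(k)$ different from $\pm1$ for $0<j<r$. It is a Laurent polynomial in $\tau$ whose coefficients are matrices over $k(\lambda,\mu)$. The coefficient in degree $\sum_j\vert n_j\vert$ is $c_0E_{\varepsilon_1}c_1\cdots E_{\varepsilon_r}c_r$, where $\varepsilon_j$ is the sign of $n_j$. The projections have rank one, so this coefficient is non-zero by the previous paragraph. Hence the product is not $\pm1$.
\end{proof}

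\begin{proof}[Proof of Theorem \ref{algebraic}]
Let $k$ be a countable algebraically closed field of characteristic 0 and of infinite transcendence degree. Write it as the union of a chain of subfields $k_n$ of transcendence degree $3n$. Take $G_0=\AGL_1(\Q)$, identify $A_0=\Q^\ast$ with the diagonal subgroup of $\SL_2(\Q)$, and put $A_n=\SL_2(k_n)$ for $n\geq1$. The only involution of these groups is $-1$. By Lemma \ref{generic} and Theorem \ref{main}, there is a simple sharply 2-transitive group $\Gamma$ of characteristic 0 with point stabilizer $\SL_2(k)$.

Take the ultrapower of this action along a non-principal ultrafilter on $\mathbb{N}$. We get a sharply 2-transitive group $\Gamma^\omega\supset\Gamma$ of characteristic 0, with point stabilizer $\SL_2(k^\omega)$. The field $k^\omega$ is algebraically closed, of characteristic 0 and of cardinality $2^{\aleph_0}$, so it is isomorphic to $\C$. The group $N(\Gamma^\omega)$ contains $N(\Gamma)=\Gamma$. Hence it meets $\SL_2(k^\omega)$ in a non-central normal subgroup, which must be all of $\SL_2(k^\omega)$. It also contains $s$, so it equals $\Gamma^\omega$. By Lemma \ref{standard}, $\Gamma^\omega$ is simple.
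\end{proof}

\section{Proof of Propositions \ref{fill} and \ref{start}}\label{proofs}

We use the notation of Proposition \ref{fill}. Let $H$ be the stabilizer of $L$, and let $\theta$ be given by Lemma \ref{theta}. The changes needed for Proposition \ref{start} are explained at the end.

\subsection{Coning off the Bass--Serre tree}

Following \cite{RT}, we first form the HNN extension
\[G^\flat=\langle G,t\ \vert\ tht^{-1}=\theta(h)\text{ for all }h\in H\rangle.\]
We regard it as the fundamental group of a graph of groups with two vertices, carrying $G$ and $G_0$, joined by two edges, carrying $G_0$ and $H$. Let $T$ be the Bass--Serre tree \cite{Ser}. It has a vertex $v$ with stabilizer $G$ and a vertex $\ell$ with stabilizer $G_0$. Its edges are the translates of $[v,\ell]$, which has stabilizer $G_0$, and of $[v,t^{-1}\ell]$, which has stabilizer $H$. The translates of $v$ will be the sheet vertices, and those of $\ell$ the line vertices.

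The set $(G^\flat\times_GX)\sqcup(G^\flat\times_{G_0}X_0)$ contains one copy of $X$ for each sheet vertex, and one copy of $X_0$ for each line vertex. Let $X(w)$ be the copy that corresponds to $w$. We glue these sets along the edges of $T$:
\begin{itemize}
\item along $[v,\ell]$, identify $X(\ell)$ with the subset $X_0$ of $X(v)=X$;
\item along $[v,t^{-1}\ell]$, identify each $x\in L\subset X(v)$ with $t^{-1}\theta(x)\in X(t^{-1}\ell)$.
\end{itemize}
Each of these identifications is equivariant under the stabilizer of its edge, so they extend equivariantly to all edges. Let $X^\flat$ be the quotient set, on which $G^\flat$ acts transitively. The identifications are injective and $T$ is a tree. So each $X(w)$ embeds into $X^\flat$, and for $x\in X^\flat$ the vertices $w$ with $x\in X(w)$ span a subtree $T_x$, whose edges are exactly those along which $x$ is glued.

Let $K^\flat$ be obtained from $T$ by attaching, for every $x\in X^\flat$, a cone with base $T_x$ and apex $x$. It is a triangle complex, with $X^\flat$ as its set of point vertices. It is simply connected, since the cones are attached to a tree along subtrees.

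\begin{lemme}\label{links}
The link condition holds at the sheet vertices and the line vertices of $K^\flat$.
\end{lemme}

\begin{proof}
The neighbours of $v$ in $T$ are indexed by $G/G_0\sqcup G/H$. Since $G_0$ and $H$ are the stabilizers of $X_0$ and $L$, these neighbours correspond bijectively to the lines in $G\cdot X_0\sqcup G\cdot L$. The graph $\Lk(v)$ is the incidence graph between these lines and the points of $X$. Two points lie on only one line, so its girth is at least 6.

The neighbours of $\ell$ in $T$ are $v$ and the vertices $\gamma tv$, for $\gamma\in G_0/\theta(H)$. In $\Lk(\ell)$, the vertex $v$ is joined to every point of $X_0$, and $\gamma tv$ is joined to the points of $\gamma\theta(L)$. This is a bipartite graph without multiple edges, so its girth is at least 4.
\end{proof}

Let $A^\flat$ be the stabilizer of $o$ in $G^\flat$. In $X^\flat$ we have $tx=\theta(x)$ for all $x\in L$. So $t$ fixes $o$, and so does $t'=stg$.

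\begin{lemme}\label{stabilizer}
We have $A^\flat=\langle A,t,t'\ \vert\ [t,i]=[t',i]=1\rangle$. The involution $i$ fixes $T_o$ pointwise. An element of $A^\flat$ that moves $v$ by $m$ edges can be written with at most $m$ letters $t^{\pm1},t'^{\pm1}$.
\end{lemme}

\begin{proof}
Since $G$ is transitive on $X$ and $G_0$ is transitive on $X_0$, the group $A^\flat$ has two orbits of vertices on $T_o$. They are represented by $v$ and $\ell$, with stabilizers $A$ and $A_0$.

The edges of $T_o$ at $v$ correspond to the lines through $o$ in $G\cdot X_0\sqcup G\cdot L$. The full ones form a single $A$-orbit, represented by the edge $[v,\ell]$, with stabilizer $A_0$. The group $H$ has two orbits on $L$, those of $x_0$ and $x_1$, with point stabilizers of order 2. So the translates of $L$ through $o$ form two $A$-orbits, represented by $L$ and $g^{-1}L$, each with stabilizer $\langle i\rangle$. The corresponding edges are $[v,t^{-1}\ell]$ and $[v,g^{-1}t^{-1}\ell]=[v,t'^{-1}\ell]$.

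The quotient graph of groups thus has two vertices and three edges. With $[v,\ell]$ as a maximal tree, the stable letters are $t$ and $t'$. This gives the presentation, and also the bound on the number of letters, since each edge of a path contributes at most one stable letter. Finally, $i$ is central in $A^\flat$ and fixes one edge in each orbit, so it fixes every edge.
\end{proof}

Since $i$ is central in $B$, there is a homomorphism $\varphi:A^\flat\to B$ which is the identity on $A$, and which sends $t$ to $a$ and $t'$ to $b$. The stabilizers of the edges of $K^\flat$ at $o$ are conjugate in $A^\flat$ to $A$ or to $A_0$, so $\varphi$ is injective on them.

\begin{lemme}\label{girth}
The graph $\Lambda=B\times_{A^\flat}T_o$ has girth at least 14.
\end{lemme}

\begin{proof}
The group $\ker\varphi$ acts freely on $T_o$, and each component of $\Lambda$ is isomorphic to $T_o/\ker\varphi$. So a cycle of length $m$ gives, after conjugation, a non-trivial element $\kappa\in\ker\varphi$ that moves $v$ by $m$ edges. As $\kappa\notin\langle i\rangle$, its image in $A^\flat/\langle i\rangle=\overline{A}\ast F(t,t')$ is non-trivial. This image has at most $m$ letters $t^{\pm1},t'^{\pm1}$, and it becomes trivial in $\overline{B}$. Since $(a,b)$ is 12-free, we get $m>12$. The graph is bipartite, so $m\geq14$.
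\end{proof}

The link of $o$ in $K^\flat$ is $T_o$, so Lemma \ref{filling} applies. It gives a group $G'$ acting on a $\CAT(-1)$ triangle complex $K$, transitively on the vertices of each type. Let $X'$ be the set of point vertices of $K$. We keep the names $v,\ell,o$ for the images of these vertices in $K$, and we identify their stabilizers with $G$, $G_0$ and $B$.

For a sheet vertex or a line vertex $w$ of $K$, we again write $X(w)$ for the set of point vertices adjacent to $w$. The links of $v$ and $\ell$ are those described in the proof of Lemma \ref{links}. In particular $X(v)=X$ and $X(\ell)=X_0$, so $(G',X')$ is an extension of $(G,X)$. The images of $t$ and $t'$ in $G'$ are $a$ and $b$. Hence $G'=\langle G,B\rangle$, $aL=\theta(L)\subset X_0$ and $b=sag$. It remains to show that $(G',X')\in\mathcal{C}$.

\subsection{Fixed points}

From now on, fixed sets and stars are taken in $K$.

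\begin{lemme}\label{star}
If a non-trivial element $f\in G'$ fixes $x\in X'$, then $\Fix(f)\subset\St(x)$.
\end{lemme}

\begin{proof}
The subcomplex $\Fix(f)$ is connected and contains $x$. So it is enough to prove the following: if $w\neq x$ is a vertex of $\St(x)$ fixed by $f$, then every cell that contains $w$ and is fixed by $f$ lies in $\St(x)$. For this it suffices to show that every vertex of $\Lk(w)$ fixed by $f$ is equal to $x$, or is adjacent to $x$ in $\Lk(w)$. We may assume that $w=v$ or $w=\ell$.

\emph{First case: $w=v$.} Then $f\in G$ and $x\in X$. By condition (1) for $(G,X)$, the element $f$ fixes no other point of $X$. By Lemma \ref{incidence}, every line that it preserves contains $x$.

\emph{Second case: $w=\ell$.} Then $f\in G_0$, and $x$ is its only fixed point in $X_0$. The vertex $v$ is adjacent to $x$ in the link. If $f$ fixes $\gamma tv$, then $f\in\gamma\theta(H)\gamma^{-1}$. So $x\in\gamma\theta(L)$ by Lemma \ref{theta}, which means that $\gamma tv$ is adjacent to $x$ in the link.
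\end{proof}

\begin{co}\label{first_conditions}
The pair $(G',X')$ satisfies conditions (1) and (2) of Definition \ref{class}. Moreover, $\Fix(i_x)=\St(x)$ for every $x\in X'$.
\end{co}

\begin{proof}
The only point vertex of $\St(x)$ is $x$, which gives (1). An involution of $G'$ fixes a vertex, so it is conjugate into $G$, $G_0$ or $B$. In each case it fixes a point of $X'$. Since $B$ has exactly one involution, (2) follows. Finally, $i$ is central in $B$ and acts trivially on $T_o$, so it acts trivially on $\Lambda$. Thus it fixes $\St(o)$ pointwise, and Lemma \ref{star} gives the equality.
\end{proof}

\begin{lemme}\label{no_point}
Suppose that $f\in G'$ is elliptic and fixes no point of $X'$. Then $\Fix(f)$ is either a single sheet vertex, or a line vertex together with some (possibly no) edges joining it to sheet vertices.
\end{lemme}

\begin{proof}
The set $\Fix(f)$ is a connected graph whose edges join sheet vertices to line vertices. Let $w$ be one of its sheet vertices. The element $f$ has no fixed point in $X(w)$, so by condition (4) for $(G,X)$ it preserves at most one line of $X(w)$. Hence $w$ has valency at most one in $\Fix(f)$, and the lemma follows.
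\end{proof}

By Lemmas \ref{star} and \ref{no_point}, every non-trivial element of $G'$ has a bounded fixed set.

\subsection{Lines}

We define lines of three kinds in $X'$.
\begin{enumerate}
\item[(I)] The sets $X(m)$, where $m$ is a line vertex. These are the $G'$-translates of $X_0$. We call $m$ the \emph{carrier} of $X(m)$.
\item[(II)] The sets $\gamma M$, where $\gamma\in G'$ and $M$ is a thin line of $X$ that is not in $G\cdot L$. In other words, these are the lines of the sets $X(w)$, for $w$ a sheet vertex, that do not correspond to a vertex of $\Lk(w)$. We call $w=\gamma v$ the \emph{carrier} of $\gamma M$.
\item[(III)] The sets $L(\alpha)=\lbrace z\in X' : i_z\alpha=\alpha\rbrace$, where $\alpha$ is the axis of a hyperbolic element of the form $i_xi_y$.
\end{enumerate}
This family is $G'$-invariant.

\begin{lemme}\label{axis}
Let $\alpha$ be the axis of a hyperbolic element $i_xi_y$. Then $L(\alpha)$ contains $x$ and $y$. For any two distinct points $z,z'\in L(\alpha)$, the element $i_zi_{z'}$ is hyperbolic with axis $\alpha$. The set $L(\alpha)$ is thin, and its stabilizer is that of $\alpha$.
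\end{lemme}

\begin{proof}
Let $E$ be the stabilizer of $\alpha$. The involutions $i_x$ and $i_y$ conjugate $i_xi_y$ to its inverse, so they belong to $E$. Fixed sets of non-trivial elements are bounded, so $E$ acts faithfully on $\alpha$. Its orbits are discrete, and it contains a reflection and a non-trivial translation of $\alpha$. So $E$ is an infinite dihedral group.

Number its involutions $\rho_n$, for $n\in\Z$, in the order of their fixed points on $\alpha$. Then $E=\langle\rho_0,\rho_1\rangle$ and $\rho_n\rho_m\rho_n=\rho_{2n-m}$. By Corollary \ref{first_conditions}, we have $\rho_n=i_{y_n}$ for a unique $y_n\in X'$. It follows that $L(\alpha)=\lbrace y_n : n\in\Z\rbrace$ and $i_{y_n}y_m=y_{2n-m}$. For $m\neq n$, the product $\rho_m\rho_n$ translates $\alpha$ non-trivially. So any two points of $L(\alpha)$ determine $\alpha$, and the stabilizer of $L(\alpha)$ is $E$.
\end{proof}

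\begin{lemme}\label{unique}
Two distinct points $x,y\in X'$ lie on exactly one line. If this line is of kind (I) or (II), then its carrier is determined by $x$ and $y$.
\end{lemme}

\begin{proof}
Let $F=\St(x)\cap\St(y)$. By Corollary \ref{first_conditions}, this is the fixed set of $\langle i_x,i_y\rangle$. So it is a convex subcomplex, and it contains no point vertex. The carrier of any line of kind (I) or (II) through $x$ and $y$ lies in $F$. If $F$ is non-empty, then $i_xi_y$ is elliptic, so by Lemma \ref{axis} no line of kind (III) contains $x$ and $y$. There are three cases.

\emph{First case: $F$ contains a line vertex $m$.} Then $X(m)$ contains $x$ and $y$. In $\Lk(m)$, the vertices $x$ and $y$ are at least two edges apart, hence at angular distance at least $\pi$. So the edge path $x,m,y$ is the geodesic from $x$ to $y$, and $m$ is the only line vertex of $F$. Let $w$ be a sheet vertex of $F$. Since $F$ is connected, it contains the edge $[w,m]$. This edge therefore spans a triangle with $x$ and a triangle with $y$. So the line of $X(w)$ through $x$ and $y$ corresponds to the vertex $m$ of $\Lk(w)$, and no line of kind (II) contains $x$ and $y$.

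\emph{Second case: $F$ is non-empty and contains no line vertex.} Being connected, $F$ is then a single sheet vertex $w$. The line of $X(w)$ through $x$ and $y$ does not correspond to a vertex of $\Lk(w)$, since such a vertex would lie in $F$. So this line is of kind (II), and no other line contains $x$ and $y$.

\emph{Third case: $F$ is empty.} If $i_xi_y$ fixed a point $z$ of $K$, then $\lbrace z,i_xz\rbrace$ would be a finite orbit of $\langle i_x,i_y\rangle$, and $F$ would be non-empty. So $i_xi_y$ is hyperbolic, with some axis $\alpha$. By Lemma \ref{axis}, $L(\alpha)$ is the only line through $x$ and $y$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{fill}]
We check the last two conditions of Definition \ref{class}.

\emph{Condition (3).} By Lemma \ref{unique}, an element that preserves a line of kind (I) or (II) fixes its carrier. So the stabilizer of $X_0=X(\ell)$ in $G'$ is $G_0$. For the same reason, a thin line of $X$ outside $G\cdot L$ has the same stabilizer in $G'$ as in $G$. Hence the lines of kind (II) are thin. Those of kind (III) are thin by Lemma \ref{axis}.

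\emph{Condition (4).} Let $f$ preserve a line $M$ and fix no point of $M$.

Suppose first that $M=L(\alpha)$. Then $f$ is neither trivial nor an involution, so it is hyperbolic with axis $\alpha$. It fixes no vertex, so it fixes no point of $X'$ and preserves no line of kind (I) or (II). If it preserves $L(\alpha')$, then $\alpha'$ is also its axis, and $\alpha'=\alpha$.

Suppose now that $M$ has a carrier $w$. Then $f$ fixes $w$. If $f$ fixed a point $x\in X'$, then Lemma \ref{star} would give $x\in X(w)$. This would imply $x\in M$, trivially for kind (I) and by Lemma \ref{incidence} for kind (II). So $f$ is elliptic and fixes no point of $X'$. It preserves no line of kind (III), because the non-trivial elliptic elements in the stabilizer of such a line are involutions, and these fix points of $X'$.

Lastly, the carrier of every line of kind (I) or (II) preserved by $f$ lies in $\Fix(f)$, which is described by Lemma \ref{no_point}. Recall that $f$ preserves at most one line of $X(w')$ for each sheet vertex $w'$ that it fixes. If $\Fix(f)$ is a single sheet vertex, it follows that $M$ is the only line preserved by $f$. Otherwise, $\Fix(f)$ has a unique line vertex $m$. At each sheet vertex $w'$ of $\Fix(f)$, the one invariant line of $X(w')$ is then the line that corresponds to $m$, and it is not of kind (II). So $M=X(m)$ is the only line preserved by $f$.
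\end{proof}

\begin{proof}[Proof of Proposition \ref{start}]
We run the same proof without $L$, $t$ and $t'$. Thus $G^\flat=G$, and the graph of groups has a single edge, carrying $G_0$. We have $X^\flat=X$ and $A^\flat=A$, and $\varphi$ is the inclusion of $A$ into $B$. The graph $\Lambda$ is a disjoint union of trees, indexed by $B/A$. All the arguments above apply, with every thin line of $X$ now of kind (II). They give an extension $(G',X')\in\mathcal{C}$ in which $o$ has stabilizer $B$, with $G'=\langle G,B\rangle$.

To find a thin line, take $\beta\in B\setminus A$. The vertices $\ell$ and $\beta\ell$ lie in different components of $\Lk(o)=\Lambda$. So the edge path $o',\ell,o,\beta\ell,\beta o'$ is a local geodesic, hence the geodesic between its endpoints. By the first case in the proof of Lemma \ref{unique}, the geodesic between two points of a full line has only two edges. So the line through $o'$ and $\beta o'$ is thin.
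\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{GMS}

\bibitem[ABW]{ABW} T. Alt{\i}nel, A. Berkman and F. O. Wagner, \emph{Sharply 2-transitive groups of finite Morley rank}, arXiv:1811.10854.

\bibitem[Ame]{Ame} M. Amelio, \emph{Non-split sharply 2-transitive groups of bounded exponent}, arXiv:2509.11958.

\bibitem[AAT]{AAT} M. Amelio, S. Andr\'e and K. Tent, \emph{Non-split sharply 2-transitive groups of odd positive characteristic}, Int. Math. Res. Not. (2025), no. 19, rnaf294.

\bibitem[AG]{AG} S. Andr\'e and V. Guirardel, \emph{Finitely generated simple sharply 2-transitive groups}, Compos. Math. 160 (2024), 1941--1957.

\bibitem[AT]{AT} S. Andr\'e and K. Tent, \emph{Simple sharply 2-transitive groups}, Trans. Amer. Math. Soc. 376 (2023), 3965--3993; arXiv:2111.09580.

\bibitem[BN]{BN} A. Borovik and A. Nesin, \emph{Groups of finite Morley rank}, Oxford Logic Guides 26, Clarendon Press, 1994.

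\bibitem[Bri]{Bri} M. R. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999), 2143--2146.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[GMS]{GMS} G. Glauberman, A. Mann and Y. Segev, \emph{A note on groups generated by involutions and sharply 2-transitive groups}, Proc. Amer. Math. Soc. 143 (2015), 1925--1932.

\bibitem[GM]{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem[Ker]{Ker} W. Kerby, \emph{On infinite sharply multiply transitive groups}, Vandenhoeck \& Ruprecht, 1974.

\bibitem[KM]{Kou} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Osi]{Osi} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007), 295--326.

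\bibitem[Pas]{Pas} D. S. Passman, \emph{The algebraic structure of group rings}, Wiley, 1977.

\bibitem[RST]{RST} E. Rips, Y. Segev and K. Tent, \emph{A sharply 2-transitive group without a non-trivial abelian normal subgroup}, J. Eur. Math. Soc. 19 (2017), 2895--2910.

\bibitem[RT]{RT} E. Rips and K. Tent, \emph{Sharply 2-transitive groups of characteristic 0}, J. Reine Angew. Math. 750 (2019), 227--238.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Ten]{Ten} K. Tent, \emph{From the Cherlin-Zilber Conjecture via sharply 2-transitive groups to the Burnside problem}, arXiv:2606.18207.

\bibitem[Wag]{Wag} F. O. Wagner, \emph{Some remarks on sharply 2-transitive groups and near-domains}, arXiv:2202.13740.

\end{thebibliography}

\end{document}
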